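# The stability radius of the critical lattice Hardy operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hardy inequality on $\mathbb Z^N\setminus\{0\}$ with the continuum constant $(N-2)^2/4$ fails for $N\ge9$. Lizama proved that deleting the neighbours of the origin restores it for $N=9$. We show that it holds after this deletion exactly when $N\le10$. We also determine, up to a bounded additive error, the radius of the smallest ball whose deletion restores it in dimension $N$. This radius is $(N-2)\sqrt{N-6}/(8j)+O(1)$, where $j$ is the first positive zero of the Bessel function $J_0$.

## 1. Introduction

Let $N\ge3$, $\nu=(N-2)/4$, $\alpha=2\nu$ and $A=\alpha^2$. It suffices to consider real functions. On $\mathbb Z^N$ put
$$\mathcal E[u]=\sum_{x}\sum_{i=1}^N(u(x+e_i)-u(x))^2,\qquad Q[u]=\mathcal E[u]-A\sum_{x\neq0}\frac{u(x)^2}{|x|^2},$$
$$Hu(x)=\Big(2N-\frac A{|x|^2}\Big)u(x)-\sum_{y\sim x}u(y)\qquad(x\ne0).$$
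Let $H_N$ and $K_N$ be the compressions of $H$ to $\{x\ne0\}$ and to $Y=\{|x|>1\}$. Let $\Sigma=\{|x|=1\}$, and let $\mathcal B:\ell^2(\Sigma)\to\ell^2(Y)$ be the adjacency map.

Put $\phi=|x|^{-\alpha}$, with $\phi(0)=0$. Following [L2], define
$$\mathfrak d_N=\sum_{x\ne0}\phi H\phi,\qquad \mathfrak D_N=\inf\{Q[u]:u\in C_c(\mathbb Z^N\setminus\{0\}),\ \|u|_\Sigma\|^2=2N\}.$$
When $K_N\ge0$ is injective, also put
$$\tau_N=2N-A-\frac1{2N}\lim_{\varepsilon\downarrow0}\langle\mathcal B1_\Sigma,(K_N+\varepsilon)^{-1}\mathcal B1_\Sigma\rangle,\qquad \|f\|_*^2=\sup_{0\ne u\in C_c(Y)}\frac{\langle f,u\rangle^2}{Q[u]}.$$
We introduce the **stability radius**
$$R_N=\min\{R\ge0:\ Q[u]\ge0\text{ for all }u\in C_c(\{|x|>R\})\}.$$

### Known results

Let $C(N)$ be the sharp Hardy constant on $\mathbb Z^N\setminus\{0\}$. Alpay [A1, A2] and Lizama [L1] proved that $C(N)=A$, that is $R_N=0$, exactly for $3\le N\le8$. Moreover $C(N)\le A-1$ for $N\ge10$ [BG, Lemma 4.7], and $C(N)\sim2N$ [G, HY].

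The strongest result on the exterior problem that I know is the main theorem of Lizama [L2, Theorem 2.2]. Besides the sign law for $\mathfrak d_N$, it states that for $3\le N\le9$ the operator $K_N$ is nonnegative and injective, has a finite zero-energy Green kernel, and satisfies
$$\mathfrak D_N=\mathfrak d_N-\|K_N(\phi|_Y)-\mathcal B1_\Sigma\|_*^2=2N\tau_N.\tag{1}$$
It also gives $\tau_9<-1/54$.

A one-point test in [L2] shows $K_N\not\ge0$ for $N\ge20$, which leaves $10\le N\le19$ undecided. The same paper shows that the Hardy constant outside a ball tends to $A$ as the ball grows, and that some finitely supported potential stabilizes $H_N$. It does not estimate the size of the required core. One-point tests bound $R_N$ from below only at the order $\sqrt N$.

### New results

**Theorem 1 (optimal range).** $K_N\ge0$ if and only if $3\le N\le10$. More precisely:

- (a) $K_{10}$ is nonnegative and injective, has a finite zero-energy Green kernel, and satisfies (1). Also, $H_{10}+t1_\Sigma\ge0$ if and only if $t\ge-\tau_{10}$.
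- (b) For every $N\ge11$, $K_N\not\ge0$ and $\mathfrak D_N=-\infty$. In particular, no potential on $\Sigma$ stabilizes $H_N$.
- (c) $\tau_9<-9/5$ and $\tau_{10}<-5$.

Thus $R_9=R_{10}=1$, and $R_N\ge\sqrt2$ for $N\ge11$. The second theorem treats all large dimensions.

**Theorem 2 (stability radius).** Let $j=2.4048\ldots$ be the first positive zero of $J_0$, and put
$$\varrho_N=\frac{(N-2)\sqrt{N-6}}{8j}.$$
There is an absolute constant $C$ such that, for all $N\ge7$,
$$\varrho_N-CN^{-1/2}\le R_N\le\varrho_N+C.$$

So $R_N$ grows like $N^{3/2}/(8j)$ and is determined to within a bounded number of lattice spacings. We do not compute $C$.

Reciprocal edge fields, affine minorants and finite gluing come from [A1, A2] and were developed further in [L2]. Gaussian trial functions and theta functions were used for $H_N$ in [L1, L2]. The main new tool is the flux construction of Section 5, which proves both bounds in Theorem 2.

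## 2. Two standard lemmas

**Lemma 3** (cf. [A2, Proposition 3.3]). Let $0\notin\Omega\subset\mathbb Z^N$, and let $a_{xy}=1/a_{yx}>0$ on the edges of $\Omega$. Then $Q[u]\ge\sum Wu^2$ on $C_c(\Omega)$, where
$$W(x)=2N-A|x|^{-2}-\sum_{y\in\Omega,\ y\sim x}a_{xy}.$$

*Proof.* Use $2u(x)u(y)\le a_{xy}u(x)^2+a_{yx}u(y)^2$ on each edge. ∎

For fixed $N$, the function $f=|x|^{-\alpha}-|x|^{-\alpha-1}$ satisfies $Hf=|x|^{-\alpha-3}+O_N(|x|^{-\alpha-4})$. Taking $a_{xy}=f(y)/f(x)$ far from the origin shows that $R_N<\infty$.

Let $\chi_R$ equal $1$ for $|x|\le R$, equal $0$ for $|x|\ge R^2$, and be affine in $\log|x|$ in between.

**Lemma 4.** Suppose $u(0)=0$, $u=O(|x|^{-\alpha})$ and $\sum|uHu|<\infty$. Then, as $R,R'\to\infty$,
$$Q[\chi_Ru]\to\sum uHu,\qquad Q[(\chi_R-\chi_{R'})u]\to0.$$

*Proof.* For finitely supported $\chi$,
$$Q[\chi u]=\sum\chi^2uHu+\sum_{\text{edges}}u(x)u(y)(\chi(x)-\chi(y))^2.$$
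For $\chi=\chi_R$, the absolute values of the edge terms sum to $O(1/\log R)$. Both claims follow. ∎

## 3. Dimension ten: proof of Theorem 1(a)

Here $A=16$. For $s=|x|^2$ and $t=|y|^2$, use the positive reciprocal field
$$a(s,t)=\frac{7s^2-6st+3t^2+9}{3s^2-6st+7t^2+9}.$$
It is the quadratic field of [A2] with a constant added to numerator and denominator.

### Vertices with $s\ge8$

For a coordinate $k$, put $q=k^2$ and
$$g(q)=2-a(s,s+1+2k)-a(s,s+1-2k).$$
Then $W(x)=\sum_ig(x_i^2)-16/s$. With $P=s^2+2s+4$,
$$1-a(s,s+1+2k)=\frac{2s+1+4q+4(s+1)k}{P+7q+(4s+7)k}.$$
Adding the fractions for $k$ and $-k$ gives
$$g(q)=\frac{2[(2s+1)P-(12s^2+22s+5)q+28q^2]}{\mathsf D},$$
where $\mathsf D=P^2-(2s^2+28s-7)q+49q^2>0$. The affine function
$$\ell(q)=\frac{2(2s+1)}P-\frac{2(12s^2-6s-32)}{s^2P}\,q$$
satisfies $\sum_{i=1}^{10}\ell(x_i^2)=16/s$. Subtraction gives $g-\ell=2q\,\Pi/(s^2P\mathsf D)$, where
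$$\begin{aligned}\Pi={}&49s^4-92s^3-315s^2-608s-512\\&+(4s^4-366s^3+379s^2+854s-224)\,q+(588s^2-294s-1568)\,q^2.\end{aligned}$$
There are three cases with $q>0$.

- If $q=1$, then $\Pi=s^2(53s^2-458s+652)-48s-2304\ge(380-42)s^2$.
- If $q=4$, then $\Pi=s^2(65s^2-1556s+10609)-1896s-26496\ge(1296-651)s^2$.
- If $q\ge9$, then $s\ge9$. The three coefficients of $\Pi$ are at least $33s^4$, $4s^4-366s^3$ and $535s^2$. Hence $\Pi\ge s^2(69s^2-366sq+535q^2)>0$, because $366^2<4\cdot69\cdot535$.

Therefore $W(x)>0$ whenever $|x|^2\ge8$.

### Vertices with $2\le s\le7$

This core consists of the signed-permutation orbits of $(1^n)$ for $2\le n\le7$, and of $(2,1^k)$ for $0\le k\le3$. Let $f$ take the following values $U_n$ and $V_k$ on them:
$$(U_2,\dots,U_7)=(2154,1509,999,689,497,373),\qquad(V_0,\dots,V_3)=(862,748,557,419).$$
On edges inside the core, replace the field by $f(y)/f(x)$. Keep it on all other edges. The values on edges leaving the core are
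$$a(5,8)=\tfrac{34}{73},\quad a(6,9)=\tfrac12,\quad a(7,10)=\tfrac{58}{109},\quad a(7,8)=\tfrac{52}{67},$$
$$a(4,9)=\tfrac{37}{102},\quad a(5,10)=\tfrac{46}{121},\quad a(6,11)=\tfrac{57}{142},\quad a(7,12)=\tfrac{14}{33}.$$
In each row below, the first coefficient is $20-16/s$ minus the outgoing cost, rounded down.

| Orbit | Outgoing cost | Lower bound for $fW$ |
|---|---|---|
| $(1^2)$ | $0$ | $12U_2-16U_3-2V_1=208$ |
| $(1^3)$ | $0$ | $14.66U_3-3U_2-14U_4-3V_2=2.94$ |
| $(1^4)$ | $0$ | $16U_4-4U_3-12U_5-4V_3=4$ |
| $(1^5)$ | $5a(5,8)$ | $14.47U_5-5U_4-10U_6=4.83$ |
| $(1^6)$ | $6a(6,9)$ | $14.33U_6-6U_5-8U_7=4.01$ |
| $(1^7)$ | $7a(7,10)+6a(7,8)$ | $9.33U_7-7U_6=1.09$ |
| $(2)$ | $a(4,9)$ | $15.63V_0-18V_1=9.06$ |
| $(2,1)$ | $a(5,10)+a(5,8)$ | $15.95V_1-U_2-V_0-16V_2=2.6$ |
| $(2,1^2)$ | $a(6,11)+2a(6,9)$ | $15.93V_2-U_3-2V_1-14V_3=2.01$ |
| $(2,1^3)$ | $a(7,12)+3a(7,10)+12a(7,8)$ | $6.38V_3-U_4-3V_2=3.22$ |

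By Lemma 3, $K_{10}\ge W$ with $W>0$ everywhere on $Y$.

### The energy identity

The rest follows [L2, Section 5]. The bound $K_{10}\ge W$ gives injectivity, and also
$$\langle\delta_x,(K_{10}+\varepsilon)^{-1}\delta_x\rangle\le1/W(x).$$
So the Green kernel is finite. Point evaluations are continuous on the $Q$-completion of $C_c(Y)$, and $\phi|_Y$ lies in this completion by Lemma 4.

For $c$ supported on $\Sigma$ and $u\in C_c(Y)$, completing the square gives
$$Q[c+u]=(2N-A)\|c\|^2-\langle c,\mathsf Tc\rangle+\|K_{10}u-\mathcal Bc\|_*^2,$$
where $\mathsf T=\lim_{\varepsilon\downarrow0}\mathcal B^*(K_{10}+\varepsilon)^{-1}\mathcal B$. The last term has infimum zero over $u$.

The matrix $\mathsf T$ has nonnegative entries, and equal row sums by symmetry. Its largest eigenvalue therefore belongs to the constant vector and equals $2N-A-\tau_{10}$. This proves $\mathfrak D_{10}=20\tau_{10}$ and the criterion for $H_{10}+t1_\Sigma$. Taking $c=1_\Sigma$ and $u=\chi_R\phi|_Y$, and letting $R\to\infty$, gives (1). ∎

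## 4. Proof of Theorem 1(b) and (c)

Let $9\le N\le19$ and $\theta=2/3$. For $\kappa>0$ put
$$u^\kappa(x)=\int_0^1\xi^{\nu+\kappa-1}e^{-\theta\xi|x|^2}d\xi,\qquad\tilde u^\kappa=u^\kappa1_Y.$$
We have $u^\kappa=O(|x|^{-\alpha-2\kappa})$ and $\nabla u^\kappa=O(|x|^{-\alpha-1-2\kappa})$. Both parts of $Q[\tilde u^\kappa]$ are therefore finite, and $Q[\chi_R\tilde u^\kappa]\to Q[\tilde u^\kappa]$.

As $\kappa\downarrow0$, the value of $u^\kappa$ on $|x|^2=s$ tends to
$$u_s=\int_0^1\xi^{\nu-1}e^{-\theta s\xi}d\xi=e^{-\theta s}\sum_{n\ge0}\frac{(\theta s)^n}{\nu(\nu+1)\cdots(\nu+n)}.$$
Define
$$\lambda=2(N-1)u_2+u_4,\qquad G=4\Big(\frac{3\pi}4\Big)^{N/2},\qquad\mathcal M(T)=\sum_{x\ne0}\frac{e^{-T|x|^2}}{|x|^2},$$
$$I=\int_0^{1/2}y\,(4y(1-y))^\nu dy=\frac18\Big(\frac{\sqrt\pi\,\Gamma(\nu+1)}{\Gamma(\nu+3/2)}-\frac1{\nu+1}\Big).$$

**Proposition 5.** Let $T_1\ge4/3$ and $Z=\mathcal M(T_1)-T_1-\pi^{N/2}T_1^{-\alpha}/\alpha$. Then
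$$k_N:=\limsup_{\kappa\downarrow0}Q[\tilde u^\kappa]\le X_1+X_2+X_3,$$
where
$$\begin{aligned}X_1&=G\Big[\frac2{3\nu}-\frac{34}{81}NI+1.6\cdot10^{-5}N(N+6)\Big],\\X_2&=-4Z-\frac{16\nu}{3(\nu+1)},\\X_3&=2N\big[(A-2N+1)u_1^2-(u_0-u_1)^2+2u_1\lambda\big].\end{aligned}$$

*Proof.* Setting $u^\kappa$ to zero on $\{0\}\cup\Sigma$ changes $Q$ only on $\Sigma$ and its incident edges. Each point of $\Sigma$ has $1$, $2(N-1)$ and $1$ neighbours of squared radius $0$, $2$ and $4$, respectively. The change therefore tends to $X_3$. It remains to bound $Q[u^\kappa]$.

**The Gaussian kernel.** Let $g_t=e^{-t|x|^2}$. For $0<t,t'\le\theta$, put
$$T=t+t',\qquad p=\frac{tt'}T,\qquad y=\frac{\min(t,t')}T,\qquad q=e^{-\pi^2/T}.$$
Then $q\le q_0:=e^{-3\pi^2/4}<6.1\cdot10^{-4}$. With $\vartheta_y=\sum_{n\in\mathbb Z}q^{n^2}\cos2\pi ny$, Poisson summation gives
$$\mathcal E(g_t,g_{t'})=2N(\pi/T)^{N/2}\big[\vartheta_0^N(1-e^{-p})+e^{-p}\vartheta_0^{N-1}(\vartheta_0-\vartheta_y)\big].$$
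Since $N\le19$, we have $\vartheta_0^N-1\le2.1Nq$ and $\vartheta_0^{N-1}(\vartheta_0-\vartheta_y)\le4.2q$.

Poisson summation also gives $-\mathcal M'(t)\ge(\pi/t)^{N/2}-1$. Integrating over $[T,T_1]$ yields
$$\mathcal M(T)\ge(\pi/T)^{N/2}T/\alpha+T+Z.$$
Consequently
$$Q(g_t,g_{t'})\le\Big(\frac\pi T\Big)^{N/2}\Big[(2Np-\alpha T)-Np^2\Big(1-\frac p3\Big)+2Nq(2.1Np+4.2)\Big]-A(T+Z).\tag{2}$$

**Integration.** Put $t=\theta\xi$ and $t'=\theta\xi'$, and integrate (2) against $(\xi\xi')^{\nu+\kappa-1}d\xi\,d\xi'$. The term $-A(T+Z)$ contributes $X_2$ in the limit.

For the other terms, put $m=\max(\xi,\xi')$ and $w=4y(1-y)$. Then $p=\theta my$ and $T=\theta m/(1-y)$. The measure, including the factor $(\pi/T)^{N/2}$, becomes
$$G\,m^{2\kappa-2}y^{-1}w^\nu\Big(\frac y{1-y}\Big)^\kappa dm\,dy\qquad\text{on }(0,1)\times(0,\tfrac12).$$

For the first bracketed term, use $w^\nu(2N-4\alpha/w)=-2\frac d{dy}[w^\nu(1-2y)]$. Integration by parts shows that it contributes
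$$G\theta\int_0^{1/2}4w^{\nu-1}(1-2y)\Big(\frac y{1-y}\Big)^\kappa dy\longrightarrow\frac{G\theta}\nu.$$

The second term contributes, in the limit,
$$-GN\theta^2\int_0^{1/2}yw^\nu(1-\theta y/6)\,dy\le-\tfrac{34}{81}GNI.$$

For the third, use $p/y\le2\theta(1-y)$, $w\le1$ and $w^\nu/y\le4(1-y)$. It contributes at most
$$5.6\,GN(N+6)\iint(1-y)m^{-2}q\,dm\,dy\le5.6\,GN(N+6)\Big(\frac\theta{\pi^2}\Big)^2q_0.$$
Since $5.6(\theta/\pi^2)^2q_0<1.6\cdot10^{-5}$, the proposition follows. ∎

### Dimensions nine to eleven

Take $T_1=2$. Bound $\mathcal M(2)$ from below by its first four shells, whose sizes are $2N$, $4\binom N2$, $8\binom N3$ and $16\binom N4+2N$. The formulas above, with $u_0=1/\nu$, give the following values, accurate to one unit in the last digit.

| $N$ | $G$ | $I$ | $u_1$ | $u_2$ | $u_4$ |
|---|---|---|---|---|---|
| 9 | 189.24 | 0.09433 | 0.37915 | 0.25901 | 0.13227 |
| 10 | 290.48 | 0.09167 | 0.32469 | 0.21653 | 0.10480 |
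| 11 | 445.88 | 0.08924 | 0.28338 | 0.18512 | 0.08548 |

The resulting bounds are:

| $N$ | $Z\ge$ | $X_1\le$ | $X_2\le$ | $X_3\le$ | $k_N<$ |
|---|---|---|---|---|---|
| 9 | $-1.88$ | $5.1$ | $4.2$ | $45.5$ | $55$ |
| 10 | $-1.35$ | $-14.1$ | $1.9$ | $45.1$ | $33$ |
| 11 | $-0.80$ | $-50.2$ | $-0.4$ | $45.4$ | $-5$ |

In particular $K_{11}\not\ge0$.

### Dimensions twelve and higher

The quantity $(\nu+1)I$ is the mean of $y/(4-8y)$, an increasing function of $w$, under the density $(\nu+1)w^\nu$ on $(0,1)$. It therefore increases with $N$, and so does $NI$. For $12\le N\le19$ this gives
$$NI\ge3(5\pi/32-1/7)>1.044.$$
The bracket in $X_1$ is then below $-0.16$. Since $G>684$, we get $X_1<-109$.

Taking $T_1=\pi$ gives $X_2\le4\pi(1+1/\alpha)<16$.

The quantity $\nu u_s$ is the mean of a decreasing function under the density $\nu\xi^{\nu-1}$, so it decreases with $N$. The row $N=11$ gives $\nu u_1<0.638$ and $\nu u_2<0.417$. Since $u_4\le u_2$,
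$$X_3\le2N[Au_1^2+(2N-1)u_2^2]<3.26N+15.4<78.$$
Thus $k_N<0$ for $12\le N\le19$. For $N\ge20$ we have $Q[\delta_{e_1+e_2}]=2N-A/2<0$, as noted in [L2].

So for every $N\ge11$ there is $f\in C_c(Y)$ with $Q[f]<0$. Then $Q[1_\Sigma+tf]\to-\infty$ as $t\to\infty$, which proves (b).

### The margins

For $N=10$, test with $\frac251_\Sigma+\tilde u^\kappa$. Since $\lambda>4$, the limiting energy is less than
$$33+80\cdot\tfrac4{25}-16\cdot4=-18.2.$$
By (1), $\tau_{10}<-18.2/3.2<-5$.

For $N=9$, test with $\frac341_\Sigma+\frac1{10}1_{\{|x|^2=2\}}+\tilde u^\kappa$. Here $\lambda>4.27$, $u_3>0.1823$ and $u_5>0.0987$. On $|x|^2=2$, the limit of $H\tilde u^\kappa$ is $\frac{95}8u_2-14u_3-2u_5<0.33$. The limiting energy is less than
$$55+103.5\cdot\tfrac9{16}-27(4.27+1.6)+144\big(\tfrac{95}{800}+0.066\big)<-18.6.$$
By (1), $\tau_9<-18.6/10.125<-9/5$. This proves (c). ∎

## 5. Proof of Theorem 2

We use a radial profile $F$ that vanishes at a radius close to $\varrho_N$. The local energy $F\,HF$ depends strongly on direction. We subtract the divergence of an edge flux, chosen so that the remainder has a prescribed sign at every vertex.

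In this section $C$, $c$ and all implied constants are positive and absolute. In particular, they do not depend on the parameters $M_1,M_3,M_5\ge1$ used below. The dimension $N$ exceeds a threshold that may depend on these parameters. Since each $R_N$ is finite, it suffices to treat such $N$.

### 5.1 The profile

Fix a sign $\varsigma=\pm1$ and set
$$\epsilon=\frac{M_1}{N^2},\qquad\beta_0=\nu^2(\nu-1),\qquad\beta=\frac{\beta_0}{1-2\varsigma\epsilon},\qquad r_0=\frac{\sqrt\beta}j.$$
Then
$$r_0=\varrho_N+O(M_1N^{-1/2}),\qquad r_0^2\asymp N^3.\tag{3}$$
As functions of $s=|x|^2$, put
$$z=\sqrt{\beta/s},\qquad v=J_0(z),\qquad F=s^{-\nu}v,\qquad h=v^2+64N^{-2}.$$
Only the range $z\le3$ is used. Primes denote $d/ds$, and $D=s\,d/ds$. We have
$$2Dv=zJ_1(z),\qquad4D^2v=-z^2v,\qquad|D^nv|\le Cz^2\quad(1\le n\le6).$$
The continuum Laplacian $\Delta F=4sF''+2NF'$ therefore satisfies
$$-\Delta F-AF/s=\beta F/s^2.\tag{4}$$

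Since $|Dv|\le2$ and $h\ge16|v|/N$, we have $|Dh|\le Nh/4$. For $1\le n\le6$,
$$(-s)^nF^{(n)}=s^{-\nu}\prod_{i=0}^{n-1}(\nu+i-D)v=s^{-\nu}\Big[\nu^nv+\nu^{n-1}\Big(\tbinom n2v-nDv\Big)+O(N^{n-2})\Big].\tag{5}$$
In particular $|F^{(n)}|\le C(N/s)^ns^{-\nu}\sqrt h$ for $0\le n\le6$.

Let $|x|>r_0$. The neighbours of $x$ have squared radii $s+\delta$, where $\delta=1\pm2x_i$. Since $N|\delta|/s\le CN^{-1/2}$, the function $h$ and all powers of $s$ used below vary by bounded factors between $s$ and $s+\delta$.

The moments $m_n=\sum\delta^n$ over the $2N$ neighbours satisfy
$$m_1=2N,\quad m_2=8s+2N,\quad m_3=24s+2N,\quad0<m_5\le5m_4,\quad m_6\le9s\,m_4.$$
We measure errors by $E=E_0+E_4+E_6$, where
$$E_0=Ns^{-\alpha-2},\qquad E_4=N^2s^{-\alpha-4}m_4,\qquad E_6=N^6s^{-\alpha-6}h\,m_6.$$

### 5.2 The flux

For an antisymmetric edge function $\Phi$, write $\operatorname{div}\Phi(x)=\sum_{y\sim x}\Phi_{xy}$. Put $\sigma=s+\delta/2=(|x|^2+|y|^2)/2$.

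**Proposition 6.** For every $M\ge1$ there are $M_1,M_3,M_5\ge1$ with the following property. For large $N$ and either sign $\varsigma$, there is an antisymmetric $\Phi$ such that, for $|x|>r_0$ and $y\sim x$,
$$\varsigma\,(F\,HF-\operatorname{div}\Phi)\ge ME,\tag{6}$$
$$|\Phi_{xy}|\le Cs^{-\alpha}\Big[\frac{N^2|\delta|}{s^2}|v(\sigma)|+\Big(\frac{N|\delta|}s\Big)^3\Big(v(\sigma)^2+\frac{M_3}{N^2}\Big)\Big].\tag{7}$$
The constant $C$ is independent of $M$.

*Proof.* For odd $n$, the edge function $\delta^nf(\sigma)$ is antisymmetric. Denote its divergence by $\mathcal D_nf=\sum\delta^nf(s+\delta/2)$. We repeatedly use $N^3\le Cs$.

**Step 1: cancel the fourth moment.** Put
$$\Psi_3(s)=\frac1{12}\int_s^\infty FF^{(4)}dt.$$
By (5) and the bound $h(t)\le h(s)(t/s)^{N/4}$ for $t\ge s$,
$$|\Psi_3^{(n)}|\le C(N/s)^{n+3}s^{-\alpha}h\qquad(0\le n\le3).\tag{8}$$
Taylor's formula gives
$$F\,HF=-\frac AsF^2-\sum_{n=1}^5\frac{m_n}{n!}FF^{(n)}+O(E_6),$$
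$$\mathcal D_3\Psi_3=m_3\Psi_3+\tfrac12m_4\Psi_3'+\tfrac18m_5\Psi_3''+O(E_6).$$
In the difference, the $m_4$ terms cancel exactly and the $m_5$ terms are $O(E_4)$. Also $NFF'''$ and $N\Psi_3$ are $O(E_0)$. By (4),
$$F\,HF-\mathcal D_3\Psi_3=\beta s^{-\alpha-2}v^2-\big[NFF''+4sFF'''+24s\Psi_3\big]+O(E).$$

To expand $\Psi_3$, use the following consequence of two integrations by parts, with $a=2\nu+3$:
$$\int_s^\infty t^{-a-1}f\,dt=s^{-a}\Big[\frac fa+\frac{Df}{a^2}+O\Big(\frac{\sup|D^2f|}{a^3}\Big)\Big].$$
Together with (5) and $N=4\nu+2$, this gives
$$\begin{aligned}s^{\alpha+2}\,NFF''&=4\nu^3v^2+\nu^2(6v^2-8vDv)+O(N),\\s^{\alpha+2}\,4sFF'''&=-4\nu^3v^2+\nu^2(-12v^2+12vDv)+O(N),\\s^{\alpha+2}\,24s\Psi_3&=\nu^3v^2+\nu^2(\tfrac92v^2-3vDv)+O(N).\end{aligned}$$
Adding these, we obtain
$$F\,HF-\mathcal D_3\Psi_3=s^{-\alpha-2}\big[(\beta-\beta_0)v^2-\nu^2(vDv-\tfrac12v^2)\big]+O(E).\tag{9}$$

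**Step 2: make the radial remainder definite.** Put
$$\Psi_1=s^{-\alpha-1}g,\qquad g=-\frac{\nu^2v^2}{8s}-\varsigma\epsilon\,vDv.$$
For $N\ge M_1$ we have $|g|\le CN^2|v|/s$, and $|D^ng|\le CN^2/s$ for $n\le3$. Hence $|\Psi_1^{(n)}|\le CN^{n+2}s^{-\alpha-2-n}$. Taylor's formula now gives
$$\mathcal D_1\Psi_1=2N\Psi_1+4s\Psi_1'+O(E_0+E_4)=4s^{-\alpha-1}Dg+O(E).$$
Moreover,
$$-4sDg=\nu^2(vDv-\tfrac12v^2)+\varsigma\epsilon\beta\,(J_1(z)^2-J_0(z)^2).$$
Since $\beta-\beta_0=2\varsigma\epsilon\beta$, equation (9) becomes
$$F\,HF-\mathcal D_3\Psi_3-\mathcal D_1\Psi_1=\varsigma\epsilon\beta s^{-\alpha-2}(J_0(z)^2+J_1(z)^2)+O(E).\tag{10}$$
The functions $J_0$ and $J_1$ have no common zero. So $\varsigma$ times the main term is at least $cM_1E_0$.

**Step 3: absorb the directional errors.** Put $\Xi_3=Ns^{-\alpha-3}$ and $\Xi_5=N^5s^{-\alpha-5}h$. Using $|Dh|\le Nh/4$, we find
$$-\Xi_3'\ge\tfrac12N^2s^{-\alpha-4},\qquad-\Xi_5'\ge\tfrac14N^6s^{-\alpha-6}h.$$
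The mean value theorem on each edge gives
$$-\mathcal D_3\Xi_3\ge cE_4-m_3\Xi_3\ge cE_4-CE_0,$$
$$-\mathcal D_5\Xi_5\ge cE_6-m_5\Xi_5\ge cE_6-CE_4.$$
Define
$$\Phi_{xy}=\delta\Psi_1(\sigma)+\delta^3\Psi_3(\sigma)+\varsigma M_3\delta^3\Xi_3(\sigma)+\varsigma M_5\delta^5\Xi_5(\sigma).$$
By (10), the left side of (6) is at least
$$(cM_1-CM_3-C)E_0+(cM_3-CM_5-C)E_4+(cM_5-C)E_6.$$
Choosing $M_5$, then $M_3$, then $M_1$ large proves (6).

Finally, (7) follows from (8), from $|g|\le CN^2|v|/s$, and from $M_5(N\delta/s)^2\le1$, which holds for large $N$. ∎

### 5.3 The upper bound

Take $\varsigma=1$ and $\Omega=\{|x|>r_0+M_3+1\}$. For $r\ge r_0$ we have $v(r^2)\asymp1-r_0/r$. So for $x\in\Omega$, the values $v(s)$, $v(\sigma)$ and $v(s+\delta)$ are comparable, and each is at least $cM_3N^{-3/2}$.

By (7), the antisymmetric quantity $\psi_{xy}=\Phi_{xy}/(F(x)F(y))$ is $O(N^{-1/2})$. Also
$$\sum_{y\sim x}\frac{\Phi_{xy}^2}{F(x)F(y)}\le Cs^{-\alpha}\Big[\frac{N^4m_2}{s^4}+\frac{N^6m_6}{s^6}\Big(v^2+\frac1N\Big)\Big]\le C_0E,$$
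where $C_0$ is absolute. The term containing $1/N$ is $O(E_4)$ because $m_6\le9s\,m_4$.

Use the reciprocal field
$$a_{xy}=\frac{F(y)}{F(x)}\,e^{\psi_{xy}}.$$
Since $e^\psi\le1+\psi+\psi^2$ for $|\psi|\le1$, the weight in Lemma 3 satisfies
$$F^2W\ge F\,HF-\operatorname{div}\Phi-\sum_{y\sim x}\frac{\Phi_{xy}^2}{F(x)F(y)}\ge(M-C_0)E.$$
Fix $M>C_0$. Then $Q\ge0$ on $C_c(\Omega)$, so $R_N\le r_0+M_3+1$. By (3), this is the upper bound of Theorem 2.

### 5.4 The lower bound

Take $\varsigma=-1$ and $u=F1_{\{|x|>r_0\}}$. Call an edge $(x,y)$ *crossing* if $|x|>r_0\ge|y|$. On such an edge $F(y)\le0$. Hence $uHu\le F\,HF$ for $|x|>r_0$.

For fixed $N$, the quantity $uHu$ decays at least like $|x|^{-N-2}$, and $\Phi$ at least like $|x|^{-N-1}$. Both are absolutely summable. We may therefore sum (6) and use antisymmetry to get
$$\sum uHu\le-MN\sum_{|x|>r_0}|x|^{-N-2}+\sum_{\text{crossing}}|\Phi_{xy}|.\tag{11}$$

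On a crossing edge, $|v(\sigma)|\le C|\delta|/s\le C/N$ and $|\delta|\ge1$. For $N\ge M_3$, estimate (7) thus gives
$$|\Phi_{xy}|\le CN^2r_0^{-N-4}|\delta|^3.$$
Let $\mathcal N$ be the number of lattice points with $|y|\le r_0$. Antisymmetry of $\delta^3$ gives
$$\sum_{\text{crossing}}|\delta|^3=\sum_{|y|\le r_0}(24|y|^2+2N)\le26r_0^2\,\mathcal N.$$

Let $\omega$ be the volume of the unit ball of $\mathbb R^N$, and let $d=\sqrt N/2$. By (3), $(1+d/r_0)^{N+2}\le C$. Comparing lattice points with the unit cubes centred at them gives
$$\mathcal N\le\omega(r_0+d)^N\le C\omega r_0^N,$$
$$\sum_{|x|>r_0}|x|^{-N-2}\ge\int_{|\xi|>r_0+d}(|\xi|+d)^{-N-2}d\xi\ge cN\omega r_0^{-2}.$$
Substitution in (11) yields
$$\sum uHu\le(C-cM)\,N^2\omega r_0^{-2}.$$

Fix $M$ large enough to make this negative. By Lemma 4, some finitely supported function on $\{|x|>r_0\}$ has $Q<0$. Hence $R_N>r_0$. By (3), this is the lower bound, and Theorem 2 is proved. ∎

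## References

- [A1] N. Alpay, *The sharp discrete Hardy inequality on $\mathbb Z^3$*, arXiv:2608.25262.
- [A2] N. Alpay, *Sharp discrete Hardy constants in low dimensions*, arXiv:2610.05421.
- [BG] *A discrete Baras–Goldstein theorem and the sharp lattice Hardy threshold*, arXiv:2611.35379.
- [G] S. Gupta, *Sharp asymptotics for higher-order Hardy constants on lattices*, arXiv:2607.15181.
- [HY] X. Huang and D. Ye, *Asymptotically sharp Hardy–Rellich inequalities on lattices*, arXiv:2607.23057.
- [L1] C. Lizama, *Sharp discrete Hardy constants in dimensions three and four and strict upper bounds from dimension nine*, arXiv:2608.30831.
- [L2] C. Lizama, *Dimensional transition and spectral instability in lattice Hardy inequalities*, arXiv:2610.14950.
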